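\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title[Extremal metrics for $\lambda_1$ on Dyck's surface]
{Extremal metrics for the least eigenvalue of the Laplacian on Dyck's surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{eigenvalue; Laplacian; extremal metric; non-orientable surface; minimal embedding}
\subjclass[2020]{58J50; 58E11; 35P15; 53C42}

\begin{document}

\begin{abstract}
Let $\mathbb Y$ be Dyck's surface, the connected sum of three projective planes. We prove that the supremum of the first eigenvalue of the Laplacian over the metrics of area $1$ on $\mathbb Y$ is less than $16\pi$. All the extremal metrics, and in particular the maximal ones, are free of conical singularities and are induced by minimal \emph{embeddings} into $\mathbb S^4$ or $\mathbb S^5$. They form a compact set, on which the eigenvalue takes finitely many values. In contrast with the Klein bottle, there are at least two of them. The proofs use a description of the conformal classes of $\mathbb Y$ by triples of points in a disc.
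\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A classical way of selecting a distinguished metric on a closed surface $M$ is to make the first positive eigenvalue $\lambda_1(M,g)$ of the Laplacian as large as the area $A(M,g)$ permits. We write
$$\bar\lambda_1(g)=\lambda_1(M,g)A(M,g),\qquad \Lambda(M)=\sup_g\bar\lambda_1(g).$$
This supremum is finite, by Yang and Yau \cite{YY} when $M$ is orientable. When it is not, Karpukhin \cite{K}, following an approach of Li and Yau \cite{LY}, proved that
\begin{equation}\label{karp}
\Lambda(M)\le16\pi\left\lfloor\frac{\gamma+3}2\right\rfloor ,
\end{equation}
where $\gamma$ is the genus of the orientable double cover.

A smooth metric is critical for $\bar\lambda_1$ exactly when it is induced by a minimal immersion into a sphere whose components are first eigenfunctions \cite{N,EI}. In the existence theory one has to allow branch points. We therefore call a metric \emph{extremal} if it is induced by a possibly branched minimal immersion into a sphere by first eigenfunctions. The branch points are conical singularities of the metric. By the work of Petrides \cite{P} and of Karpukhin, Petrides and Stern \cite{KPS}, $\Lambda(M)$ is always attained by such a metric. Three questions remain for each surface:
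\begin{enumerate}
\item How large is $\Lambda(M)$?
\item Are the extremal metrics smooth, and are the corresponding minimal surfaces embedded?
\item How many extremal metrics are there?
\end{enumerate}

They are settled when $\chi(M)\ge0$. The sphere and the projective plane have only their round metrics, with $\Lambda=8\pi$ and $12\pi$ \cite{H,LY,MR}. The torus has two extremal metrics, the square and the equilateral flat ones, with $\bar\lambda_1=4\pi^2$ and $8\pi^2/\sqrt3$ \cite{N,EI}. On the Klein bottle, El Soufi, Giacomini and Jazar \cite{EGJ} proved that the metric found by Jakobson, Nadirashvili and Polterovich \cite{JNP} is the only extremal one. Branch points on the last two surfaces were excluded in \cite{CKM}.

In negative Euler characteristic, the only known value is that of the orientable surface of genus two. There $\Lambda=16\pi$, and it is attained by \emph{singular} metrics, pulled back from $\mathbb S^2$ by double coverings \cite{NS}. In genus three, a candidate maximizer on the Klein quartic is studied in \cite{R}. Many embedded surfaces have been obtained by maximizing $\bar\lambda_1$ under a symmetry constraint \cite{KKMS1,KKMS2}. As far as we know, however, the unconstrained maximizer has not been shown to be smooth on any surface with $\chi<0$.

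\medskip

{\it What happens on the surface that comes after the Klein bottle?}

\medskip

There is a single closed surface with $\chi=-1$, namely Dyck's surface
$$\mathbb Y=\mathbb RP^2\#\mathbb RP^2\#\mathbb RP^2=\mathbb T^2\#\mathbb RP^2 .$$
For this surface, (\ref{karp}) gives $\Lambda(\mathbb Y)\le32\pi$. We prove the following.

\begin{theorem}\label{main}
One has
$$14.51\,\pi\simeq\frac{8\pi^2}{\sqrt3}<\Lambda(\mathbb Y)<16\pi .$$
The supremum is attained, and every maximizing metric is real analytic and is induced by a minimal embedding into $\mathbb S^4$ or $\mathbb S^5$.
\end{theorem}

The lower bound and the existence of a possibly singular maximizer are due to \cite{KPS}. The upper bound and the regularity are new. The regularity holds in fact for all extremal metrics.

\begin{theorem}\label{reg}
Let $g$ be an extremal metric on $\mathbb Y$. Then $g$ has no conical singularity, $\lambda_1(\mathbb Y,g)$ has multiplicity $5$ or $6$, and every isometric minimal immersion of $(\mathbb Y,g)$ into a sphere by first eigenfunctions is an embedding.

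Up to dilatations and diffeomorphisms, the extremal metrics form a compact set in the $C^\infty$ topology, and $\bar\lambda_1$ takes finitely many values on this set.
\end{theorem}

The uniqueness theorem of \cite{EGJ}, on the other hand, does not extend to $\mathbb Y$. Each of the two extremal tori gives rise to an extremal metric.

\begin{theorem}\label{two}
There exist two extremal metrics $g_2$ and $g_3$ on $\mathbb Y$, not conformally equivalent to each other, such that:
\begin{itemize}
\item[(i)] $g_2$ has a group of isometries of order $8$, is induced by a minimal embedding into $\mathbb S^4$, and satisfies $\bar\lambda_1(g_2)>4\pi^2$;
\item[(ii)] $g_3$ has a group of isometries of order $12$ and satisfies $\bar\lambda_1(g_3)>8\pi^2/\sqrt3$.
\end{itemize}
\end{theorem}

\begin{remark}
These results fall short of the complete answers known for the Klein bottle. We do not compute $\Lambda(\mathbb Y)$, and we do not list all the extremal metrics. It is natural to expect that $g_3$ is the maximizer, but we do not prove it. Nor do we decide whether $g_2$ is one of the metrics constructed in \cite{KKMS2}.
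\end{remark}

The proof starts from an argument of Karpukhin, Kusner, McGrath and Stern \cite{KKMS1}. If a metric has an involution whose quotient is a planar domain, then Hersch's test functions give $\bar\lambda_1<16\pi$, and a minimal surface of area less than $8\pi$ is embedded. Our observation is that no symmetry needs to be assumed on $\mathbb Y$, because \emph{every} conformal class has such an involution. This classical fact comes from the hyperellipticity of curves of genus two. We recall it in Section 2, where a conformal class is reduced to a triple of points in the unit disc.

In Section 3 we deduce Theorems \ref{main} and \ref{reg}. We then study the two curves in the space of triples formed by the symmetric collinear triples and by the equilateral ones. At one end of each curve the surface degenerates to an extremal flat torus. We show that attaching a small cross-cap to the torus increases $\bar\lambda_1$. Without symmetry, this phenomenon was established in \cite{KPS}. Here we need a symmetric version, and we obtain it with an explicit conformal factor. It follows that each curve contains an interior maximum, which gives Theorem \ref{two}.

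\section{Preliminaries: reduction of the problem}

The eigenvalues of a metric $fg$, with $g$ smooth and $f\ge0$ continuous with finitely many zeros, are defined by Rayleigh quotients. If a finite group $G$ acts conformally on $(M,c)$, we denote by $\Lambda^G(c)$ the supremum of $\bar\lambda_1$ over the $G$-invariant metrics of the class $c$. We write $\Lambda(c)$ when $G$ is trivial. We use the following known results.

\begin{itemize}
\item[(A)] On every closed surface, $\Lambda(M)$ is attained, and every maximizing metric is extremal \cite{P,KPS}.

\item[(B)] If $h:M\to\mathbb S^n$ is a branched minimal immersion, the number of preimages of any point, counted with branching multiplicities, is at most $\mathrm{Area}(h)/4\pi$. This is the monotonicity formula for the cone over $h$; see also \cite{LY}.

\item[(C)] A smooth extremal metric on a surface other than the sphere is invariant under all its conformal diffeomorphisms \cite{MR}. If $\chi(M)<0$, the multiplicity of $\lambda_1$ of any smooth metric is at most $5-\chi(M)$ \cite{S}.

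\item[(D)] If $\Lambda^G(c)>8\pi$, then $\Lambda^G(c)$ is attained by a $G$-invariant metric with at most finitely many conical singularities. If this metric maximizes $\bar\lambda_1$ among all $G$-invariant metrics on $M$, then it is extremal \cite{KKMS1,V}.

\item[(E)] Let $c_j$ be conformal classes on $M$, with $\chi(M)<0$, whose hyperbolic metrics degenerate by pinching a family of disjoint simple closed geodesics. Let $(M_i,c_i^\infty)$ be the components of the limit, with their cusps filled in. Then
$$\limsup_j\Lambda(c_j)\le\max\{12\pi,\ \max_i\Lambda(c_i^\infty)\}.$$
This is contained in \cite[Theorem 2.8]{KM}.

\item[(F)] On the sphere and on the projective plane, $\Lambda(c)=8\pi$ and $12\pi$. In the square and equilateral classes of the torus, $\Lambda(c)=4\pi^2$ and $8\pi^2/\sqrt3$, and these values are attained by the flat metrics \cite{H,LY,MR}.
\end{itemize}

Let $U\subset\mathbb C$ be the open unit disc, and let $P\subset U$ be a set of three points. The double cover of $\overline U$ branched over $P$ is a torus with one hole. Identify each point of its boundary with the other point of the same fibre. The result is a closed surface $X(P)$ with $\chi=-1$, and it carries a natural conformal structure.

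We denote by $\varpi:X(P)\to\overline U$ the projection and by $\iota$ the exchange of the sheets. The fixed set of $\iota$ consists of the three points over $P$ and of the one-sided circle $C=\varpi^{-1}(\partial U)$. The map $\varpi$ is Lipschitz, is folded along $C$, and is a branched conformal double cover away from $C$.

\begin{proposition}\label{model}
Every conformal structure on $\mathbb Y$ is equivalent to some $X(P)$. Moreover, the following assertions are equivalent:
\begin{itemize}
\item[(I)] $X(P)$ and $X(P')$ are conformally equivalent.
\item[(II)] A holomorphic or antiholomorphic automorphism of $U$ maps $P$ onto $P'$.
\end{itemize}
\end{proposition}

\begin{proof}
The orientable double cover of $\mathbb Y$ is a Riemann surface $\widehat X$ of genus two. Its deck transformation $\tau$ is antiholomorphic and has no fixed point. The hyperelliptic involution $J$ is the only holomorphic involution of $\widehat X$ whose quotient is a sphere. Hence $\tau$ commutes with $J$, and it induces an antiholomorphic involution $\sigma$ of the Riemann sphere which preserves the six branch values. Up to conjugation, $\sigma$ is either the antipodal map or $z\mapsto1/\bar z$.

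Suppose that $\sigma$ is the antipodal map, and choose a great circle which avoids the branch values. There are three branch values on each side of it, so its preimage in $\widehat X$ is a single circle covering it twice. On the great circle, $\sigma$ is a half-turn. Both lifts of a half-turn to the connected double cover have order four. This contradicts $\tau^2=\mathrm{id}$.

Thus $\sigma(z)=1/\bar z$. No branch value lies on $\partial U$, since the point above it would be fixed by $\tau$. Hence the branch values in $U$ form a set $P$ of three points. The map $\tau$ exchanges the parts of $\widehat X$ lying over $U$ and over the exterior of $U$. Over $\partial U$ it covers the identity and has no fixed point, so it agrees there with $J$. Therefore $\widehat X/\tau=X(P)$.

An automorphism as in (II) lifts to the double covers, which gives (I). Conversely, a conformal diffeomorphism $X(P)\to X(P')$ lifts to the curves of genus two and conjugates their hyperelliptic involutions. It therefore descends to the discs, which gives (II).
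\end{proof}

\begin{remark}\label{rkinv}
The same description applies to any conformal structure on $X(P)$ which is invariant under $\iota$. The quotient by $\iota$ is then a closed disc with a conformal structure and three marked points. Uniformizing this disc identifies the surface with some $X(P')$, by a map which commutes with $\iota$.
\end{remark}

\section{Study of the branched discs: proof of results}

\subsection{The upper bound}\label{upper}

Let $g$ be any metric on $\mathbb Y$, possibly with conical singularities. By Proposition \ref{model}, we may assume that $g$ is a conformal metric on $X(P)$. We view $\overline U$ as a hemisphere of $\mathbb S^2\subset\mathbb R^3$.

The image of the area measure under $\varpi$ has no atom. By Hersch's lemma \cite{H}, there is a M\"obius transformation $m$ of $\mathbb S^2$ such that the three components of $m\circ\varpi$ have mean value zero. We use them as test functions and add the three inequalities:
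$$\bar\lambda_1(g)\le\int_{X(P)}|\nabla(m\circ\varpi)|^2\,dA_g=4\,\mathrm{Area}\big(m(U)\big).$$
One factor $2$ comes from the conformality of $m\circ\varpi$, and the other from the two sheets. Since $m(U)$ is a proper spherical cap,
\begin{equation}\label{sixteen}
\bar\lambda_1(g)<16\pi .
\end{equation}
By (A), the supremum is attained, so $\Lambda(\mathbb Y)<16\pi$.

\subsection{Regularity and multiplicity}\label{regul}

Let $g$ be extremal, normalized by $\lambda_1=2$. Let $h$ be any branched isometric minimal immersion into a unit sphere by first eigenfunctions. By (\ref{sixteen}), its area is $\bar\lambda_1(g)/2<8\pi$. By (B), $h$ is injective and has no branch point. It is therefore an embedding, and $g$ is real analytic.

By (C), $\iota$ is an isometry of $g$. The first eigenspace splits as $E_+\oplus E_-$ into even and odd functions. We claim that
\begin{equation}\label{dims}
\dim E_+=3,\qquad \dim E_-\in\{2,3\}.
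\end{equation}

Put $h_\pm=\frac12(h\pm h\circ\iota)$. The map $(h_+,h_-)$ differs from $(h,h\circ\iota)/\sqrt2$ by an orthogonal transformation. It is thus another isometric minimal immersion by first eigenfunctions, hence an embedding.

On the fixed set of $\iota$ we have $h_-=0$. So $h_+$ embeds this set in the unit sphere of a space of dimension at most $\dim E_+$. The disjoint union of a circle and three points does not embed in $\mathbb S^1$, and therefore $\dim E_+\ge3$. At an isolated fixed point of $\iota$ we have $dh_+=0$. So $dh_-$ has rank two there, and $\dim E_-\ge2$.

The upper bound on $\dim E_+$ is Cheng's argument \cite{C}. If $\dim E_+\ge4$, some nonzero even eigenfunction vanishes, together with its gradient, at a point lying over $U\setminus P$. It descends to a function on $\overline U$ whose sign alternates in at least four sectors around the image of that point. By the Jordan curve theorem, this function has at least three nodal domains, and so does the eigenfunction. This contradicts Courant's theorem. Finally, the total multiplicity is at most $6$ by (C). This proves (\ref{dims}).

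In particular, the image of $h$ spans a sphere of dimension at most $5$. This dimension is at least $4$, because a closed non-orientable surface does not embed in $\mathbb S^3$.

\subsection{Compactness}\label{compact}

Let $h_j:\mathbb Y\to\mathbb S^5$ be minimal embeddings by first eigenfunctions, with second fundamental forms $B_j$. Their areas $A_j$ are at most $\Lambda(\mathbb Y)/2$. The Gauss equation gives
$$\int|B_j|^2=2A_j+4\pi\le20\pi .$$

Suppose that $\max|B_j|\to\infty$, and rescale at points where the maximum is reached. A subsequence converges to a complete nonflat minimal surface in $\mathbb R^5$ with finite total curvature. By the monotonicity formula, its density at infinity is at most $\Lambda(\mathbb Y)/8\pi<2$. This density is an integer \cite{CO}, so it equals $1$. The surface is then a plane, which is a contradiction.

The curvatures and the areas are thus bounded. After reparametrization, a subsequence of the $h_j$ converges smoothly to a minimal immersion of $\mathbb Y$; see \cite{B} for the compactness theorem, the higher derivatives being controlled by elliptic regularity. Eigenvalues are continuous under smooth convergence, so the limit also has $\lambda_1=2$. It is therefore extremal, and embedded by Subsection \ref{regul}.

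By the \L ojasiewicz--Simon inequality \cite{Si}, all the minimal surfaces sufficiently close to a given closed embedded minimal surface of $\mathbb S^5$ have the same area. Compactness then shows that $\bar\lambda_1=2A$ takes finitely many values on the extremal metrics.

\subsection{Attaching a cross-cap to a flat torus}

In this subsection, $T$ is a flat torus of area $A$ and first eigenvalue $\lambda$. We write $\nabla^2=\partial_1^2+\partial_2^2$. Let $B_\varepsilon$ be the disc of radius $\varepsilon$ centred at $0$, and put $T_\varepsilon=T\setminus B_\varepsilon$. Identifying $x$ with $-x$ on $\partial B_\varepsilon$, we obtain a surface $Y_\varepsilon$ diffeomorphic to $\mathbb Y$. Its conformal structure across the seam is defined by the map $x\mapsto-\varepsilon^2x/|x|^2$.

We define a real trigonometric polynomial on $T$ by
$$p(x)=\frac\pi A\sum_{|\xi|^2\le4\lambda}\Big(3-\frac{|\xi|^2}\lambda\Big)e^{i\xi\cdot x},$$
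where $\xi$ runs over the frequencies of $T$. It is invariant under every isometry of $T$ which fixes $0$. Hence so is the metric
$$g_\varepsilon=(1+\varepsilon^2p)\,|dx|^2$$
on $Y_\varepsilon$. This metric has a continuous positive conformal factor. It is therefore a uniform limit of smooth conformal metrics with the same symmetries.

\begin{proposition}\label{cap}
As $\varepsilon\to0$, one has
$$\bar\lambda_1(g_\varepsilon)\ge\lambda A+2\pi\lambda\varepsilon^2-o(\varepsilon^2).$$
\end{proposition}

\begin{proof}
Since $\int_Tp=3\pi$, the area of $g_\varepsilon$ is $A+2\pi\varepsilon^2+O(\varepsilon^4)$. It is thus enough to prove that $\lambda_\varepsilon:=\lambda_1(Y_\varepsilon,g_\varepsilon)\ge\lambda-o(\varepsilon^2)$.

If $\varphi$ is a first eigenfunction of $T$, all the frequencies of $\varphi^2$ satisfy $|\xi|^2\le4\lambda$. The definition of $p$ then gives
\begin{equation}\label{p}
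\lambda\int_Tp\,\varphi^2=\pi\nabla^2(\varphi^2)(0)+3\pi\lambda\varphi(0)^2=2\pi|\nabla\varphi(0)|^2+\pi\lambda\varphi(0)^2 .
\end{equation}

Suppose that $\lambda_\varepsilon\le\lambda-c\varepsilon^2$ for some $c>0$, along a sequence $\varepsilon\to0$. We choose normalized first eigenfunctions $u=u_\varepsilon$ which are all even or all odd under $x\mapsto-x$. On $\partial B_\varepsilon$, an even eigenfunction satisfies the Neumann condition, and an odd one satisfies the Dirichlet condition.

\medskip
\noindent\underline{The limit.} Extend $u$ harmonically to $B_\varepsilon$; in the odd case this is the extension by zero. By scaling,
\begin{equation}\label{ext}
\|\nabla u\|_{L^2(B_\varepsilon)}\le K\|\nabla u\|_{L^2(B_{2\varepsilon}\setminus B_\varepsilon)},
\end{equation}
with $K$ independent of $\varepsilon$. The extensions are therefore bounded in $H^1(T)$. A subsequence converges to a function $\varphi$, weakly in $H^1(T)$ and strongly in every $L^q(T)$ with $q<\infty$. This limit satisfies
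$$\int_T\varphi=0,\qquad\int_T\varphi^2=1,\qquad\int_T|\nabla\varphi|^2\le\liminf\lambda_\varepsilon\le\lambda .$$
Hence $\varphi$ is a first eigenfunction of $T$, with the same parity as $u$, and $\lambda_\varepsilon\to\lambda$.

For each fixed $\delta>0$, lower semicontinuity on $T\setminus B_\delta$ gives
$$\limsup\int_{B_\delta\setminus B_\varepsilon}|\nabla u|^2\le\int_{B_\delta}|\nabla\varphi|^2 .$$
Together with (\ref{ext}), this shows that $\|\nabla u\|_{L^2(B_\varepsilon)}\to0$.

\medskip
\noindent\underline{The even case.} Here $\nabla\varphi(0)=0$. We test the equation of $u$ against $\varphi$, and the equation of $\varphi$ against the extension of $u$. Subtracting, we get
$$(\lambda_\varepsilon-\lambda)\int_{T_\varepsilon}u\varphi=\int_{B_\varepsilon}\big(\lambda u\varphi-\nabla u\cdot\nabla\varphi\big)-\lambda_\varepsilon\varepsilon^2\int_{T_\varepsilon}p\,u\varphi .$$
Since $|\nabla\varphi|=O(\varepsilon)$ on $B_\varepsilon$, the gradient term is $o(\varepsilon^2)$.

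Let $\mu(r)$ be the mean value of $u$ on $\partial B_r$. The Neumann condition gives
$$2\pi r\mu'(r)=-\lambda_\varepsilon\int_{B_r\setminus B_\varepsilon}(1+\varepsilon^2p)u .$$
By the Cauchy--Schwarz inequality, $\mu'$ is bounded uniformly in $\varepsilon$. For fixed small $\delta$, $\mu(\delta)$ tends to the mean value of $\varphi$ on $\partial B_\delta$. It follows that $\mu(\varepsilon)\to\varphi(0)$. The harmonic extension has mean value $\mu(\varepsilon)$ on $B_\varepsilon$, so
$$\int_{B_\varepsilon}u\varphi=\pi\varepsilon^2\varphi(0)^2+o(\varepsilon^2).$$
By (\ref{p}), we conclude that $\lambda_\varepsilon-\lambda=o(\varepsilon^2)$.

\medskip
\noindent\underline{The odd case.} Here $\varphi(x)=a\cdot x+O(|x|^3)$, with $a=\nabla\varphi(0)$. Fix a smooth function $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and fix a small $\delta>0$. Put
$$\psi=\beta(|x|/\delta)\,\frac{a\cdot x}{|x|^2},\qquad\eta_\varepsilon=\beta(|x|/\varepsilon)\,(\varphi-a\cdot x).$$
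The function $\varphi-\varepsilon^2\psi-\eta_\varepsilon$ vanishes on $\partial B_\varepsilon$, and $\|\eta_\varepsilon\|_{H^1}=O(\varepsilon^3)$. We test the equation of $u$ against this function, and integrate by parts using $u=0$ on $\partial B_\varepsilon$. Away from $0$, the function $\nabla^2\psi$ is smooth and vanishes on $B_\delta$. Moreover, $\psi\in L^{3/2}(T)$. We may therefore pass to the limit in the terms of order $\varepsilon^2$, and we obtain
$$(\lambda_\varepsilon-\lambda)\int_{T_\varepsilon}u\varphi=\varepsilon^2\Big(\int_{T\setminus\{0\}}\varphi\,(\nabla^2+\lambda)\psi-\lambda\int_Tp\,\varphi^2\Big)+o(\varepsilon^2).$$
By Green's formula, the first integral in the bracket equals
$$\lim_{r\to0}\int_{\partial B_r}\big(\psi\,\partial_r\varphi-\varphi\,\partial_r\psi\big)=2\pi|a|^2 .$$
By (\ref{p}), we again have $\lambda_\varepsilon-\lambda=o(\varepsilon^2)$.

In both cases this contradicts $\lambda_\varepsilon\le\lambda-c\varepsilon^2$.
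\end{proof}

\subsection{Two symmetric families}

For $t\in(0,1)$, put
$$P_2(t)=\{-t,0,t\},\qquad P_3(t)=\{t,\,te^{2\pi i/3},\,te^{-2\pi i/3}\}.$$
For $r=2,3$, the set $P_r(t)$ is invariant under the dihedral group generated by $z\mapsto e^{2\pi i/r}z$ and $z\mapsto\bar z$. The lifts of its elements to $X(P_r(t))$ form a group $G_r$ of order $4r$, which contains $\iota$. We set
$$F_r(t)=\Lambda^{G_r}\big(X(P_r(t))\big),\qquad L_2=4\pi^2,\qquad L_3=\frac{8\pi^2}{\sqrt3}.$$
Notice that $L_3>L_2>12\pi$.

\begin{proposition}\label{families}
Let $r\in\{2,3\}$.
\begin{enumerate}
\item Every $G_r$-invariant conformal structure on $X(P_r(t))$ is equivalent to some $X(P_r(t'))$, by a map which carries $G_r$ onto $G_r$.
\item The function $F_r$ is continuous, and $\sup F_r>L_r$.
\item One has $\limsup_{t\to0}F_r(t)\le L_r$.
\item One has $\limsup_{t\to1}F_r(t)\le12\pi$.
\end{enumerate}
\end{proposition}

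\subsection{Proof of Proposition \ref{families}(1) and (2)}

By Remark \ref{rkinv}, an invariant structure is of the form $X(P)$, and $G_r/\langle\iota\rangle$ acts conformally on $U$. A finite group of isometries of the hyperbolic plane has a fixed point. After conjugation, the action is thus by a dihedral subgroup of $O(2)$ of order $2r$.

For $r=3$, an invariant set of three points is a free orbit of the rotations, and the reflections force it to lie on their axes. For $r=2$, it has the form $\{-z,0,z\}$, with $z$ on one of the two axes. After a rotation, $P=P_r(t')$ in both cases. This proves (1).

If $t'$ is close to $t$, there is an equivariant diffeomorphism of $\overline U$ which maps $P_r(t)$ to $P_r(t')$, is a translation near each of these points, is the identity near $\partial U$, and is $C^1$-close to the identity. It lifts to a diffeomorphism of the surfaces which respects $G_r$, and whose dilatation $K$ tends to $1$ as $t'\to t$. Transport the area form of an invariant metric by this map. Then all Rayleigh quotients change by a factor between $1/K$ and $K$. Hence $F_r$ is continuous.

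Now let $T$ be the square torus if $r=2$, and the equilateral torus if $r=3$. The isometries of $T$ which fix $0$ form a dihedral group of order $4r$, which contains $x\mapsto-x$. The quotient of $T_\varepsilon$ by this involution is a closed disc with three branch values. Thus $Y_\varepsilon$ is of the form $X(P)$, and the induced group on the disc is dihedral of order $2r$. The proof of (1) identifies $Y_\varepsilon$, together with its group, with some $(X(P_r(t)),G_r)$. By Proposition \ref{cap} and (F), $F_r(t)>L_r$ when $\varepsilon$ is small. This proves (2).

\subsection{Proof of Proposition \ref{families}(3) and (4)}

We apply (E) to a sequence of values of $t$, after passing to a subsequence along which the hyperbolic metrics converge to a pinched limit. We use the fact that the hyperbolic length of the core class of an annulus tends to zero when its modulus tends to infinity. The curve $\widehat X$ of genus two is branched over $P_r(t)$ and over the reflection of this set in $\partial U$.

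\medskip
\noindent\underline{Behaviour near $t=0$.} The annulus $\{t<|z|<1/t\}$ contains no branch value. Its preimage in $\widehat X$ is an annulus around the lift of $C$, whose modulus tends to infinity. Hence $C$ is pinched.

The complement of $C$ is a torus with one hole. If a further geodesic is pinched, all the components of the limit are spheres. Otherwise the limit is a torus with one cusp, on which $G_r$ acts faithfully. The group $G_r$ contains an element of order $2r$ which preserves the orientation of this torus, and this element fixes the cusp. The torus is therefore square if $r=2$ and equilateral if $r=3$. Assertion (3) follows from (E) and (F).

\medskip
\noindent\underline{Behaviour near $t=1$.} Let $t\zeta$, with $|\zeta|=1$, be a nonzero point of $P_r(t)$. The preimage in $\widehat X$ of the segment $[t\zeta,\zeta/t]$ is a $\tau$-invariant circle. It projects to a one-sided simple closed curve of $X(P_r(t))$.

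For $t$ close to $1$, the annulus $\{2(1-t)<|z-\zeta|<1/2\}$ contains no branch value and surrounds exactly the two branch values $t\zeta$ and $\zeta/t$. It lifts to two annuli homotopic to the circle above, and their moduli tend to infinity. So the one-sided curve is pinched.

We obtain in this way $r$ disjoint one-sided curves. They are pairwise non-homotopic, since each has self-intersection $1$ modulo $2$. Cutting $\mathbb Y$ along them and filling in the holes gives a connected surface of Euler characteristic $r-1$, that is, a projective plane or a sphere. Further pinching can only produce surfaces of these two types. Assertion (4) follows from (E) and (F).

\begin{proof}[End of the proof of Theorems \ref{main}, \ref{reg} and \ref{two}.]
Theorem \ref{reg} was proved in Subsections \ref{regul} and \ref{compact}.

The upper bound in Theorem \ref{main} was proved in Subsection \ref{upper}. The lower bound follows again from Proposition \ref{cap}, applied to the equilateral torus. The remaining assertions of Theorem \ref{main} follow from (A) and Subsection \ref{regul}.

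By Proposition \ref{families}(2)--(4), $F_r$ attains its maximum at some $t_r\in(0,1)$, and $F_r(t_r)>L_r>8\pi$. By (D), this value is attained by an invariant metric $g_r$ on $X(P_r(t_r))$. By Proposition \ref{families}(1), $g_r$ maximizes $\bar\lambda_1$ among all $G_r$-invariant metrics. It is therefore extremal by (D), and smooth by Theorem \ref{reg}.

The set $P_2(t_2)$ lies on a hyperbolic geodesic of $U$, and $P_3(t_3)$ does not. By Proposition \ref{model}, $g_2$ and $g_3$ are not conformally equivalent.

It remains to show that $g_2$ is induced by an embedding into $\mathbb S^4$. Over $\overline U$, the double cover is given by $y^2=z(z^2-t_2^2)$. The rotation $z\mapsto-z$ lifts to the isometry $(z,y)\mapsto(-z,iy)$, whose square is $\iota$. This isometry acts on $E_-$ with square $-1$, so $\dim E_-$ is even. By (\ref{dims}), $\dim E_-=2$. The first eigenvalue of $g_2$ thus has multiplicity $5$, and the minimal embedding takes its values in $\mathbb S^4$.
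\end{proof}

\end{document}
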